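\documentclass[nofootinbib,notitlepage,10pt,aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bE}{\bar E}
\newcommand{\bp}{\bar p}
\newcommand{\bN}{\bar N}
\newcommand{\bJ}{\bar J}
\newcommand{\bK}{\bar K}

\begin{document}

\title{Deformed Lorentz symmetry and travel times in an expanding spacetime,\\ to all orders in the Planck scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Tests of Planck-scale-deformed Lorentz symmetry with photons from cosmological distances rely on a relativistic theory of worldlines in de Sitter spacetime which was developed in 1+1 dimensions and at first order in the deformation. We construct that theory in 3+1 dimensions and to all orders, for every analytic and isotropic deformation of the de Sitter Poisson algebra. The exact travel time of a massless particle is given by two quadratures. When the leading effect is of order $n$ in the energy, the number of independent forms of redshift dependence is exactly $n+2$ for odd $n$ and $n+3$ for even $n$. The three forms known so far are the case $n=1$. We also find that these predictions depend in general on the sequence of translations used to connect source and detector. The arrival time is unaffected by the insertion of an intermediate observer if and only if the bracket of energy and momentum is undeformed on the relevant massless shell. In that case the travel time obeys the Jacob-Piran law to all orders, with an arbitrary dispersion relation. The results extend to a varying expansion rate through a Hamiltonian version of de Sitter slicing.
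\end{abstract}

\maketitle

\section{Introduction}

In doubly-special relativity (DSR)~\cite{dsr} the laws of transformation between observers are deformed so that a large momentum scale $\ell^{-1}$ is invariant. The study of these deformations in expanding spacetimes is motivated by the following facts:
\begin{itemize}
\item their most accessible prediction is an energy dependence of the travel time of photons, which can only be tested over cosmological distances;
\item a limit on $\ell$ inferred from a distant source depends on the assumed redshift dependence of the effect;
\item a redshift dependence different from that of Jacob and Piran~\cite{jp}, the standard choice for broken Lorentz symmetry, might distinguish deformation from breakdown.
\end{itemize}

Amelino-Camelia, Marcian\`o, Matassa and Rosati~\cite{ammr} obtained the first theory of worldlines in which the speed of light, the expansion rate $H$ and $\ell$ are all invariant. Taking into account the relativity of locality~\cite{bob,principle}, they found that a photon of momentum $p$ from a source at redshift $z$ is delayed by
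\begin{equation}
\Delta t=\frac{\ell p}{H}\left[\alpha\ln(1+z)+\beta\left(z+\frac{z^2}{2}\right)\right],
\label{old}
\end{equation}
where $\alpha$ and $\beta$ parametrize the deformation. Ref.~\cite{frw} extended this to a varying expansion rate by gluing de Sitter slices, and observed that the Jacob-Piran form corresponds to undeformed translations. The most general result known to us is that of Ref.~\cite{general}, where exactly three forms of redshift dependence are found to be allowed.

These three studies are in 1+1 dimensions and at first order in $\ell$, as is the analysis of the $q$-de Sitter algebra in Ref.~\cite{qds}. All-order results are available in flat spacetime (see, {\it e.g.}, Ref.~\cite{dilation}) and for a Hamiltonian that is locally of $\kappa$-Poincar\'e form~\cite{hamilton}. Exact quantum deformations of the 3+1D de Sitter algebra are also known~\cite{kds}. What has been missing is a derivation of travel times from a general deformed de Sitter algebra beyond first order. In particular there is no analogue of the result of Ref.~\cite{general} for quadratic effects, although these are routinely tested~\cite{bolmont}.

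We here supply such a derivation, in 3+1 dimensions. Its outcomes are the exact travel time, Eq.~(\ref{quad}), and the complete list of allowed redshift dependences at any leading order, Eq.~(\ref{main}). The exact treatment also exposes a feature which, to our knowledge, has not been noticed. The deformed translations need not close a group, and then the delay depends on how the detector's frame is reached from that of the source. This affects already the $\alpha$ term of (\ref{old}). We determine all the algebras for which this ambiguity is absent and show that they predict the Jacob-Piran law exactly.

We consider free classical spinless particles and set $c=1$. For constant $H$ our results follow from the assumptions on the algebra stated in Sec.~\ref{sym}. For varying $H$ they rest in addition on a slicing prescription, as do those of Refs.~\cite{frw,general}. A bar denotes an undeformed charge. Our sign of $p$ is that of Ref.~\cite{frw}, opposite to that of Ref.~\cite{ammr}.

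\section{Preliminaries on de Sitter symmetries without deformation}

We use conformal coordinates $\eta,x_i$ with $\{\Omega,\eta\}=1$ and $\{x_i,\Pi_j\}=\delta_{ij}$. The ten de Sitter charges are
\begin{gather}
\bE=(1-H\eta)\Omega+H\,x\!\cdot\!\Pi,\quad \bp_i=\Pi_i,\quad \bJ=x\times\Pi,\nonumber\\
\bN_i=x_i\bE-\Big(\eta-\frac H2\eta^2+\frac H2x^2\Big)\Pi_i .
\label{rep}
\end{gather}
Here $\bJ$ generates rotations, and the other brackets are
\begin{gather}
\{\bE,\bp_i\}=H\bp_i,\qquad \{\bp_i,\bp_j\}=0,\nonumber\\
\{\bN_i,\bE\}=\bp_i+H\bN_i,\qquad \{\bN_i,\bN_j\}=-\epsilon_{ijk}\bJ_k,\nonumber\\
\{\bN_i,\bp_j\}=\delta_{ij}\bE+H\epsilon_{ijk}\bJ_k .
\label{ds}
\end{gather}
With $\bK_i=\bp_i+2H\bN_i$, the mass Casimir is
\begin{equation}
\bar{\cal C}=\bE^2-\bp\!\cdot\!\bK-H^2\bJ^2=(1-H\eta)^2(\Omega^2-\Pi^2).
\end{equation}
The massless worldlines form a six-dimensional symplectic leaf $\bar\Sigma$ in the space of charges.

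For a photon moving along the first axis in the positive direction we drop the index and find
\begin{equation}
\bK=\bE^2/\bp,\qquad \bE/\bp=1+H(x-\eta).
\label{cone}
\end{equation}
It follows that a photon with $\bE>0$ crosses the origin $\eta=x_i=0$ if and only if $\bN=\bJ=0$.

When the observer is displaced by $dT$ in time and by $d\xi_i$ in proper distance, any phase-space function $G$ changes by
\begin{equation}
dG=\{G,\bE\,dT-\bp\cdot d\xi\}.
\label{move}
\end{equation}
We call a finite sequence of such displacements a {\it route}. A route traces a path in the planar patch of de Sitter spacetime, and the resulting transformation depends only on the endpoint.

Emission and detection can thus be described using only the algebra of charges. This is what will allow us to treat all deformations at once.

\section{DSR-deformed de Sitter symmetries and travel times}

\subsection{Symmetries and equations of motion}\label{sym}

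Collect the deformed generators in $Y=(E,p_i,HN_i,HJ_i)$, whose components all have dimensions of momentum. We make two assumptions.

(i) The Poisson brackets have the form $\{Y_a,Y_b\}=H\Lambda^\ell_{ab}(Y)$ with $\Lambda^\ell(Y)=\ell^{-1}\Lambda^1(\ell Y)$. The tensor $\Lambda^1$ is real-analytic near $0$, vanishes there, and has the linear part given by (\ref{ds}).

(ii) $J$ generates ordinary rotations, and the brackets are parity covariant, with $p,N$ polar vectors and $J$ an axial vector.

Dimensional analysis forces the form (i) on any brackets that are convergent power series in $\ell$, $H$ and the generators and contain no other scale. Assumption (ii) is the 3+1D version of the requirement of Ref.~\cite{general}. It excludes algebras with deformed rotations, such as that of Ref.~\cite{kds}.

We shall show that {\it every such algebra can be represented as}
\begin{equation}
Y=F^\ell(\bar Y)=\ell^{-1}F^1(\ell\bar Y)=\bar Y+O(\ell),
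\label{normal}
\end{equation}
{\it where $F^1$ is analytic near $0$ and $O(3)$ covariant, $J=\bJ$, and $N=J=0$ precisely where $\bN=\bJ=0$.} Conversely, any covariant analytic map (\ref{normal}) with $J=\bJ$ defines an algebra obeying (i) and (ii), whether or not it has the last property. Nonlinear maps of this type are a familiar tool in flat-spacetime DSR~\cite{judes}.

We start from Conn's theorem~\cite{conn}: an analytic Poisson structure which vanishes at a point, and whose linear part there is semisimple, can be brought to its linear part by a local analytic change of coordinates. Since $so(4,1)$ is simple, this gives a map (\ref{normal}), which may not be covariant.

To make it covariant we use Moser's path method~\cite{moser}. The vector field $V^\ell=(\partial_\ell F^\ell)\circ(F^\ell)^{-1}$ satisfies
\begin{equation}
\partial_\ell\Lambda^\ell+{\cal L}_{V^\ell}\Lambda^\ell=0 .
\end{equation}
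As $\Lambda^\ell$ is $O(3)$ invariant, the $O(3)$ average of $V^\ell$ solves the same equation. Its flow, starting from $\ell=0$, is a covariant map of the form (\ref{normal}). Now $J$ and $\bJ$ generate the same rotations, so the components of $J-\bJ$ are Casimirs and hence rotation invariant. Being also the components of a vector, they vanish.

It remains to arrange the last property. By the implicit function theorem and covariance, the set $N=J=0$ is given by
\[
\bJ=0,\qquad H\bN_i=\bp_i\,g(\bE,\sigma),\qquad \sigma=\bp^2,
\]
with $g$ analytic and $g(0,0)=0$. For $s\in[0,1]$ let $L_s$ be the set where $\bJ=0$ and $H\bN_i=s\,\bp_i\,g$. Consider the flow $d\bar Y/ds=H^{-1}\{\bar Y,\psi\}$, with $\psi=\psi(\bE,\sigma;s)$. It preserves $\bJ$. On $L_s$ the brackets (\ref{ds}) give
\begin{gather*}
\{\bN_i,\psi\}=\bp_i\big[(1+sg)\psi_{\bE}+2\bE\psi_\sigma\big],\\
\{\bp_i,\psi\}=-H\bp_i\psi_{\bE},\quad
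\{g,\psi\}=2H\sigma(g_{\bE}\psi_\sigma-g_\sigma\psi_{\bE}),
\end{gather*}
where subscripts denote derivatives. The flow therefore carries $L_0$ to $L_s$ if
\begin{equation}
(1+2sg+2s\sigma g_\sigma)\,\psi_{\bE}+2(\bE-s\sigma g_{\bE})\,\psi_\sigma=g .
\end{equation}
The line $\bE=0$ is noncharacteristic near the origin, so this linear equation has an analytic solution vanishing on that line. The solution is $O(\bar Y^2)$. Its flow is then a covariant Poisson map, tangent to the identity, that takes $L_0$ to $L_1$. Composing $F^\ell$ with it completes the derivation.

Eqs.~(\ref{normal}) and (\ref{rep}) represent the deformed generators on phase space. The Hamiltonian constraint is ${\cal C}=m^2$, with ${\cal C}(Y)=\bar{\cal C}(\bar Y)$. It commutes with all generators, so worldlines are covariant under finite deformed transformations, to all orders in $\ell$. In these coordinates the worldlines are ordinary geodesics. The deformation resides in the transformations between observers, which are given by (\ref{move}) with $E,p_i$ in place of $\bE,\bp_i$.

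A photon crosses an observer's origin if and only if $N=J=0$ for that observer. The massless leaf $\Sigma=F^\ell(\bar\Sigma)$ has $Y=0$ in its closure, so every analytic Casimir that vanishes at $Y=0$ vanishes on $\Sigma$. The travel times derived below thus depend only on the algebra. (For the corresponding first-order statement in flat spacetime see Ref.~\cite{carmona}.)

For a general algebra $F^\ell$ is defined only for $|\ell Y|$ below some bound. On any given route the charges respect this bound if $\ell p$ is small enough. ``Exact'' will mean valid without truncation in this range.

\subsection{Travel time of massless particles}\label{travel}

Alice emits a photon in her origin, along the first axis. Its charges are fixed by the rotations about this axis and by the reflections in planes containing it. The flows of $E$ and $p_1$ commute with these operations. Along routes in the $(t,x_1)$ plane we therefore have $J=0$, and only the first components $p,N$ of the vectors are nonzero. In particular there is no transverse deflection.

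By (\ref{cone}) and (\ref{normal}), $E$ and $p$ are coordinates on this two-dimensional sheet of $\Sigma$. We define two functions $f$ and $\omega$ on it by
\begin{equation}
\{E,p\}=Hf(E,p),\qquad N=0\ \Leftrightarrow\ E=\omega(p).
\label{fomega}
\end{equation}
For $\omega$ we take the branch with $\omega=p+O(\ell p^2)$. It is the dispersion relation measured by an observer local to the photon. Similarly $f=p+O(\ell p^2)$.

Following Refs.~\cite{ammr,frw,general}, we reach Bob's frame from Alice's by a spatial translation with parameter
\begin{equation}
\xi=\frac{z}{H(1+z)},
\end{equation}
followed by a time translation. We call this the {\it standard route}. The travel time $T$ is the time-translation parameter at which $N$ vanishes again. The delay with respect to a soft photon is $\Delta t=T-H^{-1}\ln(1+z)$.

Let $p_A$ and $p_B$ be the momenta at emission and detection. During the spatial translation $p$ stays equal to $p_A$ and $dE=-Hf\,d\xi$. During the time translation $E$ stays equal to $E_B=\omega(p_B)$ and $dp=-Hf\,dT$. Hence
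\begin{equation}
H\xi=\int_{\omega(p_B)}^{\omega(p_A)}\!\!\frac{dE}{f(E,p_A)},\quad
HT=\int_{p_B}^{p_A}\!\!\frac{dp}{f(\omega(p_B),p)} .
\label{quad}
\end{equation}
This is the exact solution for every algebra in our class. The first equation relates $p_A$ to $p_B$, and the second gives the travel time.

Both integrals derive from one function. Let $S(p_A,E_B)$ be the integral of $dE\,dp/(Hf)$ over the region $p_B\le p\le p_A$, $E_B\le E\le\omega(p)$. Then (\ref{quad}) reads $dS=\xi\,dp_A-T\,dE_B$. It follows that $d\xi\wedge dp_A=dT\wedge dE_B$, that is,
\begin{equation}
\frac{\partial\xi}{\partial T}\Big|_{p_A}=\omega'(p_B)\,\frac{\partial p_B}{\partial p_A}\Big|_{T}.
\label{recip}
\end{equation}
We shall need this identity in Sec.~\ref{relay}.

\subsection{An exact version of the two-parameter model}

Set $p_i=\bp_i$, $N_i=\bN_i$, $J_i=\bJ_i$, and define $E$ by
\begin{equation}
W(E)=\bE-\frac{\ell\beta}{2}\bp^2,\quad
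W(E)=E+\frac{\ln(1+\ell^2\alpha^2E^2)}{2\ell\alpha}.
\end{equation}
Since $1/2\le W'\le3/2$, this is a global change of variables. With ${\cal E}=W(E)+\ell\beta p^2/2$, the deformed brackets are
\begin{gather}
\{E,p_i\}=\frac{Hp_i}{W'(E)},\quad
\{N_i,p_j\}=\delta_{ij}{\cal E}+H\epsilon_{ijk}J_k,\nonumber\\
\{N_i,E\}=\frac{p_i+HN_i-\ell\beta\,[{\cal E}p_i+H(p\times J)_i]}{W'(E)},
\end{gather}
and the Casimir is ${\cal C}={\cal E}^2-p^2-2HN\!\cdot\!p-H^2J^2$. At first order the correction to ${\cal C}$ is $\ell(\alpha E^3+\beta Ep^2)$, and the 1+1D restriction of the algebra is that of Ref.~\cite{ammr}.

All finite transformations exist for all values of the charges. Indeed $p,N,J$ act linearly on $\bar Y$. Under the flow of $E$, the charges $E$ and $J$ are constant, $p$ scales exponentially, and $N$ obeys a linear inhomogeneous equation.

Here $f=p/W'(E)$ and $W(\omega(p))=p-\ell\beta p^2/2$. With $y=1+z$, Eqs.~(\ref{quad}) become
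\begin{gather*}
\frac{p_A}{y}-\frac{\ell\beta}{2}p_A^2=W(E_B)=p_B-\frac{\ell\beta}{2}p_B^2,\\
HT=W'(E_B)\ln(p_A/p_B).
\end{gather*}
Taking the roots that are regular at $\ell=0$ we obtain
\begin{equation}
T=\frac{W'(E_B)}{H}\ln\left[y\,\frac{1+\sqrt{1-2\ell\beta W(E_B)}}{1+\sqrt{1-2\ell\beta y^2W(E_B)}}\right].
\label{exact}
\end{equation}
The first-order term of (\ref{exact}) is (\ref{old}). For $\ell\beta>0$ the exact solution also has a feature that is invisible at first order: a photon from redshift $z$ can be detected only if $W(E_B)\le[2\ell\beta(1+z)^2]^{-1}$.

\subsection{Most general dependence on redshift}\label{class}

To treat arbitrary routes in the $(t,x_1)$ plane it is convenient to introduce $X$ and $u$ by
\begin{equation}
HX=\int_{\omega(p)}^{E}\frac{dE'}{f(E',p)},\qquad u=1+HX .
\end{equation}
Then $\{X,p\}=1$, and $X$ is the spatial translation needed to bring the origin onto the photon's worldline. Solving for the energy we get $E=h(p,u)$, with
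\begin{equation}
\partial_uh=f(h,p),\qquad h(p,1)=\omega(p).
\label{hode}
\end{equation}
The transformation law becomes
\begin{equation}
dX=\partial_ph\,dt-d\xi,\qquad dp=-H\,\partial_uh\,dt .
\label{ham}
\end{equation}

For a spatially flat universe with scale factor $a(t)$ we adopt (\ref{ham}) with $H=H(t)$ and $u=1+H(t)X$. This amounts to using in each time slice the de Sitter algebra with the local value of $H$, while keeping $X$ and $p$ continuous across slices. It is a prescription, modeled on that of Ref.~\cite{frw}, and is not needed for constant $H$.

Let $n\ge1$ be the lowest order at which $h$ is deformed:
\begin{equation}
h=pu+\ell^np^{n+1}\phi(u)+O(\ell^{n+1}).
\end{equation}
Let $\chi$ be the comoving position of the observer's origin, so that $d\xi=a\,d\chi$, and let $r=\chi+X/a$. From (\ref{ham}),
\begin{equation}
dr=(\partial_ph-HX)\frac{dt}{a}\simeq\big[1+(n+1)\ell^np^n\phi(u)\big]\frac{dt}{a}.
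\label{dr}
\end{equation}
Consider a route $\gamma$ that ends at the arrival event of the soft photon, and set $a=1$ there. In the correction term we may use $p=p_B/a$ and the position $r_0(t)$ of the soft photon. The lag accumulated in (\ref{dr}) is then covered at unit speed. Up to $O(\ell^{n+1})$ this gives
\begin{equation}
\begin{split}
\Delta t&=-(n+1)(\ell p_B)^n\int_\gamma\frac{\phi(u)\,dt}{a^{n+1}},\\
u&=1+Ha\,(r_0-\chi).
\end{split}
\label{line}
\end{equation}

We now determine which functions $\phi$ occur. Restrict $R=H^{-1}\{E,p\}-p$ to the charges $(\bE,\bp,\bK)$ along the first axis. It is analytic, and by parity it is odd under $(\bp,\bK)\to(-\bp,-\bK)$. Its term of order $\ell^k$ is therefore a combination of monomials
\begin{equation}
\bE^{i}\bp^{\,j}\bK^{l},\qquad i+j+l=k+1,\quad j+l\ \text{odd}.
\label{mono}
\end{equation}
On the massless sheet, by (\ref{cone}), such a monomial equals $\bp^{\,k+1}(\bE/\bp)^{m}$ with $m=i+2l$. Since $i$ has the parity of $k$, the possible exponents are
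\begin{equation}
m=\begin{cases}1,3,\dots,2k+1& (k\ \text{odd}),\\ 0,2,\dots,2k+2& (k\ \text{even}).\end{cases}
\label{exps}
\end{equation}
By (\ref{hode}), $R=f-p$ vanishes on the sheet below order $\ell^n$, and its term of that order is $\ell^np^{n+1}\phi'(u)$. In a leading term we may identify $\bp$ with $p$ and $\bE/\bp$ with $u$. So $\phi'$ is a combination of the powers (\ref{exps}) with $k=n$, and
\begin{gather}
-(n+1)\phi(u)=\sum_{s\in S_n}b_su^s,\nonumber\\
S_n=\begin{cases}\{0,2,4,\dots,2n+2\}& (n\ \text{odd}),\\ \{0\}\cup\{1,3,\dots,2n+3\}& (n\ \text{even}).\end{cases}
\label{Sn}
\end{gather}

Conversely, all values of the $b_s$ occur. Take
\begin{equation}
\begin{split}
E&=\bE+\lambda\,\ell^n\bE^{n+1},\qquad p_i=\bp_i+\ell^nB_i,\\
HN_i&=H\bN_i+\lambda'\ell^n\bE^n\bp_i ,
\end{split}
\end{equation}
where $B_i$ is a polar vector, homogeneous of degree $n+1$. Each monomial (\ref{mono}) with $k=n$ is the first component of such a vector, built from $\bE$, $\bp^2$, $\bK^2$ and one factor $\bp_i$ or $\bK_i$. On the sheet we can therefore choose $B=\bp^{\,n+1}\sum_mB_m(\bE/\bp)^m$, with arbitrary coefficients $B_m$ and $m$ as in (\ref{exps}). Using $\{\bE,\bp\}=H\bp$ we find
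\begin{equation}
\phi'(u)=(n+1)\lambda\,u^n+\sum_m(n-m)B_m\,u^m .
\end{equation}
This produces every allowed $\phi'$. The parameter $\lambda'$ leaves $f$ unchanged and shifts $\omega$ by $-\lambda'\ell^np^{n+1}$, so it adjusts $\phi(1)$ freely.

On the standard route $\chi$ is the position of the detector whenever $dt\ne0$. Eq.~(\ref{line}) then becomes
\begin{equation}
\begin{split}
\Delta t&=(\ell p_B)^n\sum_{s\in S_n}b_s\int_0^z\frac{(1+z')^n\,u(z')^s}{H(z')}\,dz',\\
u(z')&=1-\frac{H(z')}{1+z'}\int_0^{z'}\frac{dz''}{H(z'')} .
\end{split}
\label{main}
\end{equation}
Since $u(0)=1$ and $u'(0)=-1$, the terms are linearly independent functions of $z$. We conclude that {\it at leading order $n$ the allowed delays on the standard route form a linear space of dimension exactly $n+2$ for odd $n$, and $n+3$ for even $n$.}

As a check, take the general first-order algebra of Ref.~\cite{general}. In the notation of that paper it has
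\[
f=p-\ell E[(\alpha+\gamma-\sigma)p+4\mu HN]
\]
and $\omega=p-\ell(\alpha+\beta)p^2/2$. Eq.~(\ref{hode}) gives
\[
b_0=\beta-\gamma+\sigma+\mu,\quad b_2=\alpha+\gamma-\sigma-2\mu,\quad b_4=\mu .
\]
With these values (\ref{main}) reproduces Eq.~(3.3) of Ref.~\cite{general} for constant $H$, and its Eq.~(3.4) for varying $H$.

\section{Dependence on the route from Alice to Bob}

\subsection{Three routes with the same endpoints}

The one-form integrated in (\ref{line}) is closed only if $\phi$ is constant. Otherwise routes with the same endpoints give different delays in general. For the model of Ref.~\cite{ammr} we have $-2\phi=\beta+\alpha u^2$. Write $y=1+z$ and $y'=1/a$, and compare three routes at constant $H$.

The standard route follows the detector's worldline, where $u=1/y'$. A second route follows the soft photon, where $u=1$. A third follows the source's worldline, where $u=y/y'$, and ends with a spatial translation. Eq.~(\ref{line}) gives
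\begin{equation}
\frac{H\Delta t}{\ell p_B}=\beta\,\frac{y^2-1}{2}+\alpha\times
\begin{cases}\ln y&\text{(detector)},\\ (y^2-1)/2&\text{(photon)},\\ y^2\ln y&\text{(source)}.\end{cases}
\label{three}
\end{equation}
The three final frames cannot be told apart by soft signals. Nevertheless they disagree, at the same order as the effect itself, on when the hard photon crosses their origin.

This is a disagreement about local events, so it is not removed by the use of a local observer. It vanishes as $H\to0$ at fixed distance. It is thus distinct from the difficulties with deformed boosts that have been debated in flat spacetime~\cite{hossenfelder,bob,lizhu}.

\subsection{Intermediate observers and the Jacob-Piran law}\label{relay}

A weak way to exclude this behavior is to ask that one intermediate observer have no effect. Let $T(\xi,p_A)$ be the travel time (\ref{quad}). Let Charlie, at distance $\xi_1$ from Alice, see the photon pass at time $T_1=T(\xi_1,p_A)$ with momentum $p_C$. Let Bob be at proper distance $\xi_2$ from Charlie at that time, so that his distance from Alice at emission was $\xi_1+e^{-HT_1}\xi_2$. The requirement is
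\begin{equation}
T(\xi_1,p_A)+T(\xi_2,p_C)=T(\xi_1+e^{-HT_1}\xi_2,\,p_A).
\label{add}
\end{equation}
We shall show that, {\it for every algebra obeying (i) and (ii), the following conditions are equivalent:}
\begin{itemize}
\item[(a)] {\it Eq.~(\ref{add}) holds;}
\item[(b)] {\it for routes in the $(t,x_1)$ plane, whether the photon crosses the final origin depends only on the endpoint;}
\item[(c)] $f(E,p)=p$.
\end{itemize}

Condition (b) implies (a), which is a statement about two particular routes with a common endpoint.

Next assume (a). By (\ref{quad}), $T(\xi_2,p_C)=\xi_2/\omega'(p_C)+O(\xi_2^2)$. Differentiating (\ref{add}) at $\xi_2=0$, and renaming the variables, we get
\begin{equation}
\frac{\partial\xi}{\partial T}\Big|_{p_A}=e^{-HT}\omega'(p_B).
\end{equation}
Comparison with (\ref{recip}) gives $\partial p_B/\partial p_A=e^{-HT}$ at fixed $T$. Since $p_B\to0$ as $p_A\to0$, it follows that $p_B=e^{-HT}p_A$. The second of Eqs.~(\ref{quad}) now reads
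\[
\int_{p_B}^{p_A}\frac{dp}{f(\omega(p_B),p)}=\ln\frac{p_A}{p_B}.
\]
Its derivative with respect to $p_A$ shows that $f=p$ on an open set. By analyticity (c) holds.

Finally assume (c). Then (\ref{hode}) gives $h=\omega(p)+HXp$, and (\ref{ham}) becomes
\begin{equation}
d(ap)=0,\qquad dr=\omega'(p)\,\frac{dt}{a}.
\end{equation}
So $p$ and $r$ depend on the route only through the final time. The photon crosses the final origin when $r=\chi$, which proves (b).

The last step holds also for varying $H$. It gives the arrival time $t_B$ of a photon emitted at $t_A$ as the solution of
\begin{equation}
\int_{t_A}^{t_B}\frac{dt}{a(t)}\;\omega'\!\left(p_A\frac{a(t_A)}{a(t)}\right)=\int_0^z\frac{dz'}{H(z')} .
\label{jp}
\end{equation}
This is the Jacob-Piran law~\cite{jp}, here valid to all orders in $\ell$: momentum redshifts in the ordinary way and the photon moves at its local group velocity. At leading order it is the term $s=0$ of (\ref{main}).

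The first-order link between undeformed translations and the Jacob-Piran form is due to Ref.~\cite{frw}. What we have added is that the link is exact, and that undeformed translations are forced by (\ref{add}). The $q$-de Sitter algebra of Ref.~\cite{qds} has $\{E,p\}=Hp$ exactly, so (\ref{jp}) also gives its all-order travel time. For the $\kappa$-Poincar\'e dispersion relation, (\ref{jp}) agrees with the result of the Hamiltonian model of Ref.~\cite{hamilton}.

\subsection{General routes in 3+1 dimensions}

At constant $H$ we can also settle the case of routes that leave the plane. {\it Condition (b) holds for all routes and all directions of emission if and only if}
\begin{equation}
\{E,p_i\}=Hp_i,\qquad\{p_i,p_j\}=0\qquad\text{on }\Sigma .
\label{flat}
\end{equation}

If (\ref{flat}) holds, the Hamiltonian vector fields of $E,p_i$ on $\Sigma$ represent the undeformed translation algebra. The corresponding group is simply connected, so the transformation depends only on the endpoint of the route.

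For the converse, let $L\subset\Sigma$ be the set of photons crossing the origin. By (\ref{normal}) it corresponds to $\eta=x_i=0$ with arbitrary $\Pi\ne0$. It is therefore connected and Lagrangian. By (b), every closed route maps $L$ into itself.

Let $R$ be one of the functions $H^{-1}\{E,p_i\}-p_i$ or $\{p_i,p_j\}$. Going around an infinitesimal closed parallelogram in the corresponding two directions produces the Hamiltonian flow of $R$, for a time proportional to the area. Now consider the closed route made of a spatial translation $\Phi_\xi$, such a parallelogram, and the inverse translation. Since it preserves $L$, the Hamiltonian vector field of $R\circ\Phi_\xi$ is tangent to $L$.

As $L$ is Lagrangian, $R\circ\Phi_\xi$ is constant on $L$. The constant is zero, as one sees by letting the energy tend to zero. At low energy the matrix $\{N_i,p_j\}$ is invertible on $L$, so the sets $\Phi_\xi(L)$ fill an open subset of $\Sigma$. By analyticity $R=0$ on $\Sigma$, which is (\ref{flat}).

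Condition (\ref{flat}) does not restrict the dispersion relation. Given any $\omega(p)=p+O(\ell p^2)$ with $\omega/p$ analytic in $\ell p$, take $E=\bE$, $p_i=\bp_i$, $J_i=\bJ_i$ and
\begin{equation}
HN_i=H\bN_i+\frac{\bp_i}{2}\left[1-\left(\frac{\bE}{\omega^{-1}(\bE)}\right)^2\right].
\label{anyomega}
\end{equation}
This algebra obeys (i), (ii) and (\ref{flat}). Setting $N=J=0$ in $\bar{\cal C}=0$ gives $E=\omega(|p|)$. Every such dispersion relation thus belongs to an exact 3+1D theory with unambiguous travel times.

We have imposed route independence on translations only, since these are what connects comoving observers. If it were imposed on sequences containing boosts as well, the same argument would force all brackets to be undeformed on $\Sigma$. Then $\omega'=\{N,E\}/\{N,p\}=p/\omega$, so $\omega=p$ and there would be no delay.

\section{Implications for phenomenology}

Our results leave two options for the analysis of data.

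The first is to regard the standard route as part of the definition of the theory. Then (\ref{main}) is the complete set of templates. For quadratic effects and constant $H$, where $u=1/(1+z')$, it reads
\begin{equation}
\begin{split}
\Delta t=\frac{\ell^2p_B^2}{H}\Big[&\,b_0\frac{y^3-1}{3}+b_1\frac{y^2-1}{2}+b_3\ln y\\
&+b_5\frac{1-y^{-2}}{2}+b_7\frac{1-y^{-4}}{4}\Big],
\end{split}
\label{quadratic}
\end{equation}
with $y=1+z$. Nearby sources constrain only the sum of the five coefficients.

This has a consequence for current practice. The DSR template of Ref.~\cite{bolmont} extends the first-order result by taking, in our notation, the integrand $(1+z')^nu^{2n}/H$. For $n=1$ this is allowed. For $n=2$ it is not, because $4\notin S_2$. At constant $H$ it gives $1-y^{-1}$, which is not a combination of the terms in (\ref{quadratic}). No algebra obeying (i) and (ii) produces it on the standard route. The quadratic counterpart of the $\alpha$ term of (\ref{old}), generated by $E=\bE+\lambda\ell^2\bE^3$, has $u^3$ instead.

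Under this first option a limit on the parameters refers to a choice of route, and the choice matters. At the redshift $z=0.903$ of GRB090510~\cite{grb}, the three coefficients of $\alpha$ in (\ref{three}) are $0.64$, $1.31$ and $2.33$. The standard route also depends on the emission time, so one and the same telescope is assigned different frames for different bursts.

The second option is to require (\ref{add}). Then all $b_s$ with $s\ne0$ vanish, and there is one parameter at each order. This excludes the logarithmic term in (\ref{old}). It also excludes the curvature-induced scenarios of Ref.~\cite{general}, for which $\sum_sb_s=0$. Limits obtained with the Jacob-Piran formula then apply to DSR without change. By (\ref{jp}), travel times between comoving observers cannot in this case distinguish deformed symmetry from broken symmetry of the Jacob-Piran type, at any order in $\ell$.

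\section{Summary and outlook}

We have extended the theory of worldlines with three invariant scales of Ref.~\cite{ammr} to 3+1 dimensions, to all orders in $\ell$, and to every analytic isotropic deformation of the de Sitter algebra. The travel time of a photon is determined by the two functions $f$ and $\omega$ through (\ref{quad}). The three forms of redshift dependence of Ref.~\cite{general} are the first case of the classification (\ref{Sn}). At each leading order only the Jacob-Piran form is compatible with the insertion of an intermediate observer, and it is realized by exact relativistic theories for any analytic dispersion relation.

Three questions remain open. The slicing prescription for varying $H$ should be derived from a dynamical principle. Algebras with deformed rotations need a separate treatment. Finally, we have considered one free particle at a time, with ordinary numbers as transformation parameters. It remains to be seen whether interactions, or noncommutative transformation parameters, can select a route when $f\ne p$.

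\end{document}
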